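# Determining the breakdown time of the quasi-classical spin model of perturbed quantum rewinding in a Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a quasi-classical model describes a weakly interacting Fermi gas, treated as a lattice of $N$ spins in energy space. For exchange frequency $J$ and Zeeman bandwidth $W\ge J$, we prove that the model predicts single-shot spin profiles up to times of order $(W/J^2)\ln N$, for every initial product state, perturbation angle and history of the radio-frequency (RF) detuning. This exceeds the time $J^{-1}\ln N$ of general mean-field bounds by the factor $W/J$. We also construct states for which the model fails at a time of the same order. Both results rest on finding the order of the largest possible Lyapunov exponent of the classical spins, which is quadratic in the scattering length.

---

Reversible spin systems are used to study how correlations and entanglement spread among many particles. Interpreting such measurements requires knowing when classical spins would give the same signal. A trapped Fermi gas near a zero of the scattering length is well suited to this question. Its atoms keep their trap energies, so that the oscillator levels act as the sites of a long-range Heisenberg lattice in a Zeeman gradient [1–3].

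Huang, Royse, Arakelyan and Thomas tested a quasi-classical model of this lattice by perturbed quantum rewinding, in which a global rotation separates a forward and a backward evolution [4]. With the two detuning phases fitted separately, the model reproduced single-shot profiles at the measured scattering length, for three combinations of interaction strength and duration. Later measurements extended the comparison to spin correlations [5]. These tests do not determine the range of validity of the model.

On the theoretical side, mean-field dynamics is exact at fixed times as $N\to\infty$, even for inhomogeneous power-law couplings [6]. General error estimates grow exponentially at a rate set by the interaction strength [7–9], and so end at $t\sim J^{-1}\ln N$. They gain nothing from the Zeeman gradient. Longer times have been reached for Bose gases through dispersive estimates [10], and classical Landau damping is known for smooth data near a stable equilibrium [11]. Neither setting includes a dephased cloud after a finite rotation, whose spin profile oscillates rapidly and is far from equilibrium.

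In this work, we prove that the gradient extends the validity of the model to $t\sim(W/J^2)\ln N$, with no smoothness or stability assumption on the spin profile. We also show that this time cannot be improved for general product states. The results hold for the exact oscillator couplings and for their inverse-square-root approximation. Complete proofs are given in the Supplemental Material.

We set $\hbar=1$ and assign to atom $j$ a spin-$1/2$ operator $\mathbf s_j$ and a fixed axial level $n_j\in\{0,\dots,L-1\}$. Each level holds at most $\nu$ atoms. The Hamiltonian is

$$
H(t)=\sum_{j<k}K_{jk}(t)\,\mathbf s_j\cdot\mathbf s_k+\delta\sum_j n_j s_j^z+\mathbf B(t)\cdot\sum_j\mathbf s_j,
\qquad
K_{jk}=\frac{a(t)}{a_m}\,\frac{\kappa}{\nu}\,G(n_j,n_k).
\tag{1}
$$

Here $|a(t)|\le a_m$ is the scattering length, $\kappa\propto a_m$ sets the coupling, and $\delta>0$ is the Zeeman step between levels. The field $\mathbf B(t)$ contains the RF pulses and the detuning $\Delta(t)$. Up to a choice of axes, Eq. (1) is the Hamiltonian of Ref. [4] written for individual atoms. Pairs within one level add only a multiple of that level's conserved squared spin.

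With $\langle x\rangle\equiv1+|x|$, we require that $G$ be real and symmetric, and that

$$
|G(n,n')|\le 2\langle n-n'\rangle^{-1/2},\qquad
|G(n,n'+1)-G(n,n')|\le 2\langle n-n'\rangle^{-3/2}.
\tag{2}
$$

This holds for the two couplings of interest,

$$
G=\max(1,|n-n'|)^{-1/2}\qquad\text{and}\qquad G=\sqrt{2\pi}\int dx\,\phi_n^2(x)\,\phi_{n'}^2(x),
\tag{3}
$$

where $\phi_n$ are the normalized Hermite functions. The exchange frequency, the Zeeman bandwidth and the rate that governs our results are

$$
J=\kappa\sqrt L,\qquad W=\delta L,\qquad \lambda=\frac{J^2}{W}=\frac{\kappa^2}{\delta}.
\tag{4}
$$

We assume $W/\sqrt L\le J\le W$. Still weaker interactions are covered by enlarging $a_m$. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

A sequence consists of $P\ge1$ free stages and of control stages with total duration $t_c$. In a free stage, $a$ is constant and $\mathbf B=\Delta(t)\mathbf e_z$, with $\Delta(t)$ arbitrary. In a control stage, both $a(t)$ and $\mathbf B(t)$ are arbitrary. Perturbed rewinding has $P=2$, and its control stages are the RF pulses and magnetic field sweeps.

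The quasi-classical model replaces each spin by a vector $\mathbf c_j$ of length $1/2$, with

$$
\dot{\mathbf c}_j=\boldsymbol\omega_j\times\mathbf c_j,\qquad
\boldsymbol\omega_j=\sum_kK_{jk}\mathbf c_k+\delta n_j\mathbf e_z+\mathbf B.
\tag{5}
$$

The quantum state $\Psi_t$ starts as the pure product state with Bloch vectors $2\mathbf c_j(0)$. For an observable $A=\sum_j\mathbf f_j\cdot\mathbf s_j$, the prediction is $A_{\rm cl}=\sum_j\mathbf f_j\cdot\mathbf c_j$. We define the error by

$$
\varepsilon(t)=\sup\Big\{\|(A-A_{\rm cl}(t))\Psi_t\|:\ \sum_j|\mathbf f_j|^2\le 1/N\Big\}.
\tag{6}
$$

This is the root-mean-square error of a *single shot*, including both bias and quantum noise. For an energy bin containing a fraction $f$ of the atoms, the error in a component of the mean spin is at most $\varepsilon/\sqrt f$.

**Theorem 1 (validity).** *For every initial product state and every sequence of total duration $t$,*

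$$
\varepsilon(t)^2\le\frac1N\left[\left(\frac{2W}{J}\right)^{P}\ln(3L)\;e^{\lambda t+Jt_c}\right]^{C}.
\tag{7}
$$

For perturbed rewinding with $t_c\le1/J$, it follows that $\varepsilon\le N^{-1/4}$ whenever

$$
t\le\frac{W}{J^2}\left[c\ln N-2\ln\frac{2W}{J}-\ln\ln(3L)-1\right].
\tag{8}
$$

The bound is independent of the rotation angle and of both detuning phases. Its prefactor is only a power of $W/J$. Thus, if $W/J=N^{\gamma_0}\le\sqrt L$ with a small fixed $\gamma_0>0$, and $L\le N$, the model holds for a number of exchange times $Jt\sim N^{\gamma_0}\ln N$, in place of $\ln N$.

The main ingredient is a bound on classical sensitivity. Let $\xi=(\boldsymbol\xi_j)$ be a solution of Eq. (5) linearized about a trajectory, with $\|\xi\|^2=\sum_j|\boldsymbol\xi_j|^2$.

**Theorem 2 (sensitivity).** *For every classical trajectory and any two times in one free stage,*

$$
\|\xi(t)\|\le(2W/J)^C\,e^{C\lambda|t-t'|}\,\|\xi(t')\|.
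\tag{9}
$$

*In particular, every Lyapunov exponent is at most $CJ^2/W$.*

The scale $\lambda$ has a simple interpretation. A group of $R$ adjacent levels has exchange frequency $\kappa\sqrt R$ and Zeeman spread $\delta R$. Exchange is resonant only for $R\lesssim(\kappa/\delta)^2$, where its frequency is at most of order $\kappa^2/\delta$. This picture omits the longitudinal mean field, which is of order $J$ and is not averaged away by the gradient. The proof controls that field by using the fact that exchange conserves $s_j^z+s_k^z$ pair by pair.

The same scale also limits the model.

**Theorem 3 (breakdown).** *Take either coupling in Eq. (3), fix $0<J/W\le1$, and fix a sufficiently large even $L$. Put $\nu$ atoms in every level, with $a=a_m$ and $\mathbf B=0$. Then Eq. (5) has an equilibrium with Lyapunov exponent at least $cJ^2/W$. Moreover, there is an $\varepsilon_0>0$, independent of $\nu$, with the following property. For all large $N=\nu L$, some initial state with one coherent collective spin per level has*

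$$
\varepsilon(t)\ge\varepsilon_0\quad\text{at a time}\quad t\le C\,\frac{W}{J^2}\ln N.
\tag{10}
$$

The unstable configuration contains two oppositely polarized bands near the bottom of the trap. Its mechanism is the bipolar instability familiar from neutrino physics [12], where a logarithmic breakdown time is also known [13,14]. Here the instability is embedded in the fully occupied lattice, and it matches an upper bound that holds for all states. As $N\to\infty$, Theorems 1 and 3 place the earliest breakdown time between two absolute multiples of $(W/J^2)\ln N$.

These results also apply to the correlation measurements proposed in Ref. [4] and carried out in Ref. [5]. For two observables allowed in Eq. (6), the expectation of $AA'$ differs from $A_{\rm cl}A'_{\rm cl}$ by at most $\varepsilon$. Since Eq. (7) is uniform in the detuning, this remains true after averaging over any distribution of detuning histories. Within the time (8), correlations of order one are therefore those of classical spins with random RF phases.

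The results have three limitations. They start from Eq. (1), and do not address the mode-changing collisions [15] or the radial motion that it omits. The constants are not optimized, so Eq. (7) gives no numerical error bar for the data of Ref. [4], where $J$ and $W$ are comparable. Finally, Theorem 3 concerns the worst initial state, and a particular sequence may remain classical for longer.

In summary, the quasi-classical description of perturbed rewinding holds for all rotation angles and detunings up to a time of order $(W/J^2)\ln N$, and this order is optimal over product states. At weak coupling, the breakdown time scales as the inverse square of the scattering length and in proportion to the Zeeman gradient. Both parameters can be tuned, which suggests a test based on the growth of fluctuations from oppositely polarized energy bands.

# Supplemental Material

Section A collects estimates for the couplings. Section B proves Theorem 2. Section C converts classical sensitivity into a quantum error bound and proves Theorem 1. Section D proves Theorem 3. We repeatedly use the Schur test: a matrix whose absolute row and column sums are at most $x$ has norm at most $x$ on every $\ell^p$.

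## A. Energy-Space Couplings

The first coupling in Eq. (3) satisfies Eq. (2) by direct differencing. For the second, Mehler's formula gives

$$
\sum_nu^n\phi_n^2(x)=\frac{1}{\sqrt{\pi(1-u^2)}}\exp\!\Big(-x^2\,\frac{1-u}{1+u}\Big),
$$

and a Gaussian integral yields

$$
\sum_{n,n'}u^nv^{n'}G(n,n')=[(1-u)(1-v)(1-uv)]^{-1/2}.
$$

Let $h_k=4^{-k}\binom{2k}{k}$ be the coefficients of $(1-u)^{-1/2}$. They satisfy

$$
\tfrac12\langle k\rangle^{-1/2}\le h_k\le\langle k\rangle^{-1/2},\qquad
h_k-h_{k+1}=\frac{h_k}{2k+2}\le\tfrac12\langle k\rangle^{-3/2}.
$$

For $n\le n'$, comparing coefficients gives

$$
G(n,n')=\sum_{k=0}^nh_kh_{n-k}\,h_{n'-k}=\mathbb E\,h_{n'-X_n}.
$$

Here $X_n$ counts the heads in $n$ tosses of a coin whose bias has the Beta$(\frac12,\frac12)$ law, so that $\Pr(X_n=k)=h_kh_{n-k}$. Hence $h_{n'}\le G(n,n')\le h_{n'-n}$.

Raising $n'$ by one changes $G$ by at most $\frac12(n'-n+1)^{-3/2}$. For $n<n'$, raising $n$ by one changes it by at most $\frac12(n'-n)^{-3/2}$, because $X_{n+1}-X_n\in\{0,1\}$. This proves Eq. (2). Both couplings also obey

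$$
\tfrac13D^{-1/2}\le G(D,2D)\le2D^{-1/2}\qquad(D\ge1).
\tag{S1}
$$

For any $G$ satisfying Eq. (2), summing over levels and using $N\le\nu L$ gives

$$
\sum_k|K_{jk}|\le CJ,\qquad N\sum_kK_{jk}^2\le CJ^2\ln(3L).
\tag{S2}
$$

If $R\ge1$ and $|n_k-n_l|\le R$, then

$$
|K_{jk}-K_{jl}|\le\Gamma_{jk}+\Gamma_{jl},\qquad
\Gamma_{jk}=\frac{C\kappa}{\nu}\min\big\{\langle n_j-n_k\rangle^{-1/2},\,R\langle n_j-n_k\rangle^{-3/2}\big\}.
\tag{S3}
$$

For $|n_j-n_k|\le2R$, this follows from the first bound in Eq. (2). Otherwise, we sum the second bound over the intermediate levels. The row and column sums of $\Gamma$ are at most $C\kappa\sqrt R$.

## B. Sensitivity of the Classical Spins

The linearization of Eq. (5) is

$$
\dot{\boldsymbol\xi}_j=\boldsymbol\omega_j\times\boldsymbol\xi_j+\sum_kK_{jk}\,\boldsymbol\xi_k\times\mathbf c_j.
$$

The first term preserves the norm. By Eq. (S2), in any stage,

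$$
\|\xi(t)\|\le e^{CJ|t-t'|}\|\xi(t')\|.
\tag{S4}
$$

In a free stage, a rotation about $z$ removes $\Delta(t)$, and we may continue the free evolution beyond the end of the stage. The diagonal entries $K_{jj}$ cancel from Eq. (5) and from its linearization. We retain them in this section.

### 1. Grouping Atoms by Frequency

Consider a time window of length $T\le T_*\equiv\eta_0^2/\lambda$, where $\eta_0<1$ is a small absolute constant. Choose the origin and unit of time so that the window is $[0,1]$. In these units,

$$
\eta\equiv\kappa/\sqrt\delta\le\eta_0,\qquad \delta\le\eta^2\le1,
$$

where the second statement uses $\delta\le\kappa$. A bar denotes the time average over $[0,\frac12]$. Define

$$
z_j=c_j^z,\qquad\zeta=Kz,\qquad\Omega_j=\delta n_j+\bar\zeta_j.
$$

For two atoms, put $y=\delta|n_k-n_l|$. Equation (S3) gives $|\zeta_k-\zeta_l|\le C\eta\sqrt y$ for every spin configuration. For small $\eta_0$, therefore,

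$$
\tfrac34\langle y\rangle\le\langle\Omega_k-\Omega_l\rangle\le\tfrac54\langle y\rangle.
\tag{S5}
$$

For each integer $d$, let $K^{(d)}$ retain only those entries $K_{jk}$ with $\lfloor\Omega_k\rfloor-\lfloor\Omega_j\rfloor=d$. By Eq. (S5), the atoms sharing one value of $\lfloor\Omega_k\rfloor$ lie within $C/\delta$ consecutive levels. For $|d|$ above a constant, the retained entries have $|n_j-n_k|\ge c|d|/\delta$. For smaller $|d|$, they have $|n_j-n_k|\le C/\delta$. In both cases Eq. (2) gives

$$
\text{absolute row and column sums of }K^{(d)}\ \le\ C\eta\langle d\rangle^{-1/2}.
\tag{S6}
$$

### 2. Norms on a Time Window

We use a variant of the Fourier restriction norms of Bourgain [16]. Let $f$ be a function on $[0,1]$ with values in a finite-dimensional normed space. Define

$$
\|f\|_\alpha=\inf\ \sup_{\mu\in\mathbb Z}\langle\mu\rangle^\alpha\|F_\mu\|,
$$

where the infimum runs over absolutely convergent series $\sum_\mu F_\mu e^{i\mu t}$ that equal $f$ on $[0,1]$. Complex conjugation preserves this norm. Extending a $C^2$ function to one of period $2\pi$ shows that

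$$
c\sup_t\|f(t)\|\le\|f\|_{3/2}\le C\|f\|_{C^2}.
$$

For a bilinear product of norm at most one, and $\alpha\in\{0,\frac12,\frac32\}$, we have

$$
\|fg\|_\alpha\le C\|f\|_{3/2}\|g\|_\alpha,\qquad
\Big\|\int_0^tf\Big\|_{3/2}\le C\|f\|_{1/2},\qquad
\|g-\bar g\|_{1/2}\le C\|\dot g\|_0.
\tag{S7}
$$

The first inequality follows from $\sum_{\mu'}\langle\mu'\rangle^{-3/2}\langle\mu-\mu'\rangle^{-\alpha}\le C\langle\mu\rangle^{-\alpha}$.

For the second, we integrate term by term. Each coefficient with $\mu\ne0$ gains a factor $1/|\mu|$. The constant term is bounded by the convergent sum $\sum_{\mu\neq0}\|F_\mu\|/|\mu|$, and the function $t$ has finite norm.

For the third, write $\dot g=\sum_\mu F_\mu e^{i\mu t}$. Then

$$
g-\bar g=F_0\big(t-\tfrac14\big)+\sum_{\mu\ne0}\frac{F_\mu}{i\mu}\Big(e^{i\mu t}-\overline{e^{i\mu t}}\Big).
$$

The constant term converges because $|\overline{e^{i\mu t}}|\le4/|\mu|$. This is the reason for defining $\Omega_j$ by a time average.

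For functions with values in $\ell^p$, with $p=2$ or $\infty$, we write $\|f\|_{\alpha,p}$. Products of vectors are taken component by component.

### 3. Evolution over One Window

Put $\sigma_j=e^{-i\Omega_jt}(c_j^x+ic_j^y)$. Equation (5) becomes

$$
\dot\sigma=i(\zeta-\bar\zeta)\sigma-iz\,\mathsf K\sigma,\qquad
\dot z=\operatorname{Im}[(\mathsf K\sigma)^*\sigma],\qquad
\dot\zeta=\operatorname{Im}\mathsf T(\sigma^*,\sigma),
\tag{S8}
$$

where

$$
(\mathsf Kx)_j=\sum_kK_{jk}e^{i(\Omega_k-\Omega_j)t}x_k,\qquad
\mathsf T(x,y)_j=\frac12\sum_{k,l}(K_{jk}-K_{jl})K_{kl}\,e^{i(\Omega_k-\Omega_l)t}x_ly_k.
$$

The difference $K_{jk}-K_{jl}$ appears because the spin transferred between atoms $k$ and $l$ is antisymmetric in $k,l$. We claim that

$$
\|\mathsf Kx\|_{1/2,p}\le C\eta\|x\|_{3/2,p},\qquad
\|\mathsf T(x,y)\|_{0,p}+\|\mathsf T(y,x)\|_{0,p}\le C\eta^2\|x\|_{3/2,\infty}\|y\|_{3/2,p}.
\tag{S9}
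$$

The phases $e^{\pm i(\Omega_j-\lfloor\Omega_j\rfloor)t}$ have bounded $C^2$ norm with values in $\ell^\infty$. By Eq. (S7), we may absorb them and replace $\Omega_j$ by $\lfloor\Omega_j\rfloor$. Then $\mathsf K=\sum_dK^{(d)}e^{idt}$, and the first bound follows from Eqs. (S6) and (S7).

Likewise $\mathsf T=\sum_d\mathsf T^{(d)}e^{idt}$. The pairs in $\mathsf T^{(d)}$ have $|n_k-n_l|\le R=C\langle d\rangle/\delta$, so that

$$
|\mathsf T^{(d)}(x,y)_j|\le\sum_{k,l}(\Gamma_{jk}+\Gamma_{jl})\,|K^{(d)}_{lk}|\,|x_l|\,|y_k|.
$$

The row and column sums of $\Gamma$ are at most $C\eta\langle d\rangle^{1/2}$, which cancels the decay in Eq. (S6). Bounding either argument in $\ell^\infty$ thus leaves a matrix of norm at most $C\eta^2$, uniformly in $d$. Two applications of the product rule in Eq. (S7) complete the proof of Eq. (S9).

Now let $Z=\|\sigma\|_{3/2,\infty}+\|z\|_{3/2,\infty}$. The last equation in (S8) gives $\|\zeta-\bar\zeta\|_{1/2,\infty}\le C\eta^2Z^2$. Integrating the first two gives

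$$
Z\le1+C(\eta Z^2+\eta^2Z^3).
\tag{S10}
$$

Replace $K$ by $\beta K$, with $0\le\beta\le1$, keeping the initial spins fixed. Equation (S10) holds for every $\beta$. The functions $\sigma$ and $z$ depend continuously on $\beta$ in $C^2$, so $Z$ is finite and continuous. At $\beta=0$ we have $Z\le1$, while Eq. (S10) excludes $Z=2$ for small $\eta_0$. Hence $Z\le2$ at $\beta=1$, for every trajectory.

For the perturbation, keep the same $\Omega_j$ and put $\sigma'_j=e^{-i\Omega_jt}(\xi_j^x+i\xi_j^y)$, $z'=\xi^z$ and $\zeta'=Kz'$. Then

$$
\begin{aligned}
\dot\sigma'&=i(\zeta-\bar\zeta)\sigma'+i\zeta'\sigma-iz'\,\mathsf K\sigma-iz\,\mathsf K\sigma',\\
\dot z'&=\operatorname{Im}[(\mathsf K\sigma')^*\sigma+(\mathsf K\sigma)^*\sigma'],\\
\dot\zeta'&=\operatorname{Im}[\mathsf T(\sigma'^*,\sigma)+\mathsf T(\sigma^*,\sigma')].
\end{aligned}
$$

Let $Z'=\|\sigma'\|_{3/2,2}+\|z'\|_{3/2,2}$, which is finite. Equations (S7) and (S9), with $Z\le2$, give

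$$
\|\zeta'-\bar\zeta'\|_{1/2,2}\le C\eta^2Z',\qquad
Z'\le2\|\xi(0)\|+C\|\bar\zeta'\|+C\eta Z'.
$$

The last term is absorbed for small $\eta_0$. The second rule in Eq. (S7) also bounds $\int_{1/2}^1(\zeta'-\bar\zeta')\,dt$. We conclude that

$$
\sup_{[0,1]}\|\xi\|+\Big\|\int_{1/2}^1\zeta'\,dt\Big\|\le C\big(\|\xi(0)\|+\|\bar\zeta'\|\big).
\tag{S11}
$$

### 4. Joining the Windows

Restoring the units, define

$$
\mathcal E_T(t)=\|\xi(t)\|+\Big\|\int_t^{t+T/2}K\xi^z\,dt'\Big\|.
$$

For every $t$ and every $T\le T_*$, Eq. (S11) implies

$$
\mathcal E_{2T}(t),\qquad \mathcal E_T(t+T/2),\qquad \sup_{[t,t+T]}\|\xi\|\quad\le\quad C\,\mathcal E_T(t).
\tag{S12}
$$

Let $k\ge0$ be the smallest integer with $T_0=2^{-k}T_*\le1/J$. Then $2^k\le2W/J$. Equations (S2) and (S4) give $\mathcal E_{T_0}(t')\le C\|\xi(t')\|$. Doubling the window $k$ times yields

$$
\mathcal E_{T_*}(t')\le(2W/J)^C\|\xi(t')\|.
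$$

Each further advance by $T_*/2=\eta_0^2/(2\lambda)$ costs only a constant factor. This proves Eq. (9) for $t\ge t'$. The argument does not depend on the signs of $K$ or of the Zeeman gradient, so it also applies backward in time. Theorem 2 follows. ∎

## C. Quantum Corrections

We count spins flipped relative to the classical trajectory, following Pickl [8], and propagate fluctuations with the linearized flow, following Hepp [17] and Rodnianski and Schlein [7]. For the present application, the error must depend only polynomially on the amplification of that flow.

Set $K_{jj}=0$ and let $t_f$ be the final time. Let $\Lambda\ge1$ bound the linearized propagator between any two times in $[0,t_f]$. Define

$$
\rho=\sup_{t,j}\Big(\sum_kK_{jk}^2\Big)^{1/2},\qquad\Xi=2\Lambda\big(1+\sqrt N\rho\,t_f\big).
$$

In this section, $X\lesssim Y$ means $X\le\Xi^CY$. We will show that $\varepsilon(t_f)^2\lesssim1/N$.

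### 1. Spin-Flip Operators

Choose right-handed frames $(\mathbf e_j^1,\mathbf e_j^2,\mathbf m_j)$ that rotate with $\boldsymbol\omega_j$, with $\mathbf m_j=2\mathbf c_j$. Put $\mathbf e_j=\mathbf e_j^1+i\mathbf e_j^2$. In the Heisenberg picture, define

$$
b_j=\mathbf e_j\cdot\mathbf s_j,\qquad q_j=b_j^\dagger b_j=\tfrac12-\mathbf m_j\cdot\mathbf s_j,\qquad\mathcal N=1+\sum_jq_j.
$$

Initially $b_j\Psi_0=0$. At all times,

$$
\mathbf s_j-\mathbf c_j=\tfrac12(\mathbf e_j^*b_j+\mathbf e_jb_j^\dagger)-\mathbf m_jq_j.
\tag{S13}
$$

An operator $X=\sum_k(x_kb_k+y_kb_k^\dagger+w_kq_k)$ will be said to have size $|X|$, where $|X|^2=\sum_k(|x_k|^2+|y_k|^2+|w_k|^2)$. For any vector $\Phi$ and any two such operators,

$$
\|X\Phi\|\le C|X|\,\|\mathcal N^{1/2}\Phi\|,\qquad\|[X,Y]\|\le C|X||Y|.
\tag{S14}
$$

The second bound holds because only equal-site terms fail to commute. In the first, the $b$ and $q$ terms are bounded by the Cauchy–Schwarz inequality. The $b^\dagger$ term then follows from $\|X\Phi\|^2\le\|X^\dagger\Phi\|^2+\|[X^\dagger,X]\|\,\|\Phi\|^2$. In particular,

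$$
\varepsilon(t)^2\le\frac CN\,\langle\Psi_0|\mathcal N(t)|\Psi_0\rangle.
\tag{S15}
$$

Let $\mathbf g_j=\sum_kK_{jk}(\mathbf s_k-\mathbf c_k)$, which commutes with $\mathbf s_j$. The Heisenberg equation is

$$
\dot b_j=i(\mathbf m_j\cdot\mathbf g_j)\,b_j-i(\mathbf e_j\cdot\mathbf g_j)\big(\tfrac12-q_j\big).
$$

Using Eq. (S13), we write it as $\dot b=\mathsf Ab+\mathsf Bb^\dagger+r$, with

$$
\mathsf A_{jk}=-\tfrac i4K_{jk}\,\mathbf e_j\cdot\mathbf e_k^*,\qquad
\mathsf B_{jk}=-\tfrac i4K_{jk}\,\mathbf e_j\cdot\mathbf e_k,
$$

$$
r_j=i(\mathbf m_j\cdot\mathbf g_j)\,b_j+i(\mathbf e_j\cdot\mathbf g_j)\,q_j+\tfrac i2\sum_kK_{jk}(\mathbf e_j\cdot\mathbf m_k)\,q_k.
\tag{S16}
$$

The remainder satisfies

$$
\sum_j\|r_j\Phi\|^2\le C\rho^2\|\mathcal N\Phi\|^2.
\tag{S17}
$$

For the first two terms of $r_j$, this follows from Eq. (S14), $q_j=b_j^\dagger b_j$ and $\sum_jb_j^\dagger\mathcal Nb_j=(\mathcal N-1)^2$. For the third, all operators commute, and Cauchy–Schwarz bounds the sum of squared moduli by $C\mathcal N\sum_{j,k}K_{jk}^2q_k\le C\rho^2\mathcal N^2$.

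### 2. Following the Linearized Flow

The linear part of the equation for $b$ is the classical linearization in the moving frames. Its propagator has the form $\beta\mapsto u\beta+v\beta^*$, with $\|u\|,\|v\|\le\Lambda$. Differentiating with respect to the final and initial times gives, respectively,

$$
\partial_tv=\mathsf Av+\mathsf Bu^*,\qquad\partial_{t'}v=-u\mathsf B-v\mathsf A^*.
$$

Since $v=0$ at equal times, every row and column of $v$ has $\ell^2$ norm at most $\rho\Lambda t_f\lesssim N^{-1/2}$. In particular, the Hilbert–Schmidt norm obeys $\|v\|_{\rm HS}\lesssim1$.

Now let $u,v$ describe propagation from $t$ to $t_f$, and define

$$
Q=ub+vb^\dagger,\qquad\mathcal M=1+\sum_iQ_i^\dagger Q_i.
$$

Then $\dot Q=ur+vr^\dagger$ and $\mathcal M(t_f)=\mathcal N(t_f)$. We need the two operator inequalities

$$
\mathcal N\lesssim\mathcal M,\qquad\mathcal N^2\lesssim\mathcal M^2.
\tag{S18}
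$$

For the first, invert the propagator to obtain $b=\tilde uQ+\tilde vQ^\dagger$. Each $X_j=(\tilde vQ^\dagger)_j$ has size $\lesssim N^{-1/2}$. Therefore

$$
\sum_j\|X_j\Phi\|^2\le\sum_j\|X_j^\dagger\Phi\|^2+C\sum_j|X_j|^2\|\Phi\|^2\lesssim\|\mathcal M^{1/2}\Phi\|^2.
$$

The term $\tilde uQ$ obeys the same bound because $\|\tilde u\|\le\Lambda$.

For the second, put $f=\mathcal N^{1/2}$ and use

$$
\tfrac12(\mathcal N\mathcal M+\mathcal M\mathcal N)=f\mathcal Mf+\tfrac12[f,[f,\mathcal M]].
$$

The only parts of $\mathcal M$ that change $\mathcal N$ are $\mathcal M_-=\sum_{j,k}(v^\dagger u)_{jk}b_jb_k$ and its adjoint. We have $\|\mathcal M_-\Phi\|\le\|v^\dagger u\|_{\rm HS}\|\mathcal N\Phi\|$ and $(\sqrt n-\sqrt{n-2})^2\le4/n$. The double commutator thus has norm $\lesssim1$. The first inequality in Eq. (S18) gives $\mathcal N^2\lesssim f\mathcal Mf$, and so

$$
\|\mathcal N\Phi\|^2\lesssim\|\mathcal N\Phi\|\,\|\mathcal M\Phi\|+\|\Phi\|^2.
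$$

Since $\mathcal N,\mathcal M\ge1$, the second inequality follows.

### 3. Growth of the Error

Put $Y_j=\sum_iv_{ij}^*Q_i$, which has size $\lesssim N^{-1/2}$. Then

$$
\langle\Phi|\dot{\mathcal M}|\Phi\rangle=2\operatorname{Re}\Big\{\sum_i\langle Q_i\Phi|(ur)_i\Phi\rangle+\sum_j\langle Y_j^\dagger\Phi|r_j\Phi\rangle+\sum_j\langle\Phi|[r_j,Y_j]\Phi\rangle\Big\}.
$$

By Eqs. (S14), (S17) and (S18), the first two sums are $\lesssim\rho\,\|\mathcal M^{1/2}\Phi\|\,\|\mathcal M\Phi\|$.

For the third sum, Eq. (S16) has the form $r_j=Xb_j+X'q_j+X''$. The operators $X,X',X''$ have size at most $C\rho$ and do not involve atom $j$. We have

$$
[Xb_j,Y_j]=[X,Y_j]\,b_j+[b_j,Y_j]\,X,
$$

and similarly with $q_j$. Equation (S14) then gives $\|[r_j,Y_j]\Phi\|\lesssim\rho N^{-1/2}\|\mathcal N^{1/2}\Phi\|$. Summing over $j$ and using $\sqrt N\rho\,t_f\lesssim1$, we obtain

$$
t_f\,|\langle\Phi|\dot{\mathcal M}|\Phi\rangle|\lesssim\|\mathcal M^{1/2}\Phi\|\big(N^{-1/2}\|\mathcal M\Phi\|+\|\Phi\|\big).
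$$

Hence there is a number $\Pi$, with $1\le\Pi\lesssim1$, such that

$$
t_f\dot{\mathcal M}\le\mathcal M+\Pi\mathcal M^2/N+\Pi.
\tag{S19}
$$

To close this inequality, set $\mathcal R=(1+\Pi\mathcal M/N)^{-1}$ and $F=\mathcal M\mathcal R$. Differentiating the inverse gives exactly $\dot F=\mathcal R\dot{\mathcal M}\mathcal R$. Equation (S19) then implies

$$
t_f\dot F\le F+\Pi.
$$

Initially, $\langle\Psi_0|F|\Psi_0\rangle\le1+\|v\|_{\rm HS}^2\lesssim1$. Grönwall's inequality gives $\langle\Psi_0|F(t_f)|\Psi_0\rangle\lesssim1$. At the final time $\mathcal M=\mathcal N\le2N$, so that $\mathcal N\le(1+2\Pi)F$. With Eq. (S15),

$$
\varepsilon(t_f)^2\le\Xi^C/N.
\tag{S20}
$$

We now apply Eq. (9) in the free stages and Eq. (S4) in the control stages. This permits the choice

$$
\Lambda=(2W/J)^{CP}e^{C(\lambda t_f+Jt_c)}.
$$

Equation (S2) gives $\sqrt N\rho\le CJ\sqrt{\ln(3L)}$, and $Jt_f=(W/J)\lambda t_f\le(W/J)e^{\lambda t_f}$. Inserting these bounds in Eq. (S20) proves Theorem 1. ∎

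## D. Breakdown of the Model

### 1. An Unstable Configuration

Under the hypotheses of Theorem 3, configurations with one spin direction per level obey

$$
\dot{\mathbf c}_n=\Big(\delta n\,\mathbf e_z+\kappa\sum_{n'}G(n,n')\,\mathbf c_{n'}\Big)\times\mathbf c_n,
\tag{S21}
$$

which is independent of $\nu$. Every choice $\mathbf c_n=\frac12\tau_n\mathbf e_z$ with $\tau_n=\pm1$ is an equilibrium. Its transverse perturbations $x_n=\xi_n^x+i\xi_n^y$ satisfy $\dot x=i\mathsf Mx$, with

$$
\mathsf M=\operatorname{diag}(\omega)-\frac\kappa2\operatorname{diag}(\tau)\,G,\qquad
\omega_n=\delta n+\frac\kappa2(G\tau)_n.
$$

Fix a small absolute constant $\theta>0$. Let $D$ be an even integer nearest to $\theta^2\kappa^2/\delta^2=\theta^2L(J/W)^2$. Put $g=G(D,2D)$, and let $w$ be an even integer nearest to $\delta D/(\kappa g)$. Define $\gamma=\delta D/2$. As $L\to\infty$ at fixed $J/W$, Eq. (S1) gives

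$$
w\to\infty,\qquad w\le4\theta D,\qquad\frac{\kappa gw}{2}=\gamma\,[1+o(1)],\qquad\gamma=\frac{\theta^2\lambda}{2}\,[1+o(1)].
$$

Choose $\tau_n=+1$ on the band $[2D,2D+w)$ and $\tau_n=-1$ on the band $[D,D+w)$. On all other levels, choose $\tau_n=(-1)^n$.

We first separate the alternating background from the bands. Group the background levels into pairs $(2i,2i+1)$, and let $P_+$ and $P_-$ project on the symmetric and antisymmetric combinations within pairs. The second bound in Eq. (2) has three consequences:

- $\|GP_-\|=\|P_-G\|\le C$.
- The background contributes at most $C\kappa$ to each $\omega_n$.
- $|\omega_{n+1}-\omega_n|\le C\kappa$.

Also, $\operatorname{diag}(\tau)$ interchanges the ranges of $P_+$ and $P_-$. Order the three subspaces as (symmetric, bands, antisymmetric). Up to an error of norm $C\kappa$, the matrix $\mathsf M$ is then block lower triangular. Its first and third diagonal blocks are Hermitian. Its middle block $\mathsf M_b$ is the matrix $\mathsf M$ computed with only the two bands present. Its off-diagonal blocks have norm at most $C\kappa\sqrt L$.

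Conjugate by $\operatorname{diag}(1,L^{-1/6},L^{-1/3})$. The off-diagonal blocks and the error then all have norm at most $C\kappa L^{1/3}$. This is $o(\gamma)$, since $\lambda=(J/W)\kappa\sqrt L$.

Within $\mathsf M_b$, replace $\delta n$ by its value at the lower edge of each band. Replace each interband value of $\kappa G/2$ by $\gamma/w$, both in $\omega$ and in the off-diagonal entries. By Eqs. (2) and (S1), these changes have norm at most $[C\theta+o(1)]\gamma$.

The couplings within each band form a real symmetric matrix with zero row sums. The resulting matrix therefore preserves both the space of vectors constant on each band and its orthogonal complement. It is Hermitian on the complement. On the constant vectors, it equals

$$
\begin{pmatrix}2\delta D-\gamma&-\gamma\\ \gamma&\delta D+\gamma\end{pmatrix}
=\gamma\begin{pmatrix}3&-1\\1&3\end{pmatrix},
$$

which is normal, with eigenvalues $(3\pm i)\gamma$.

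For small $\theta$ and large $L$, it follows that $\mathsf M$ is similar to a normal matrix plus a perturbation of norm at most $\gamma/4$. The normal matrix has eigenvalues $(3\pm i)\gamma$, and all its other eigenvalues are real. As the perturbation is switched on, every eigenvalue stays within $\gamma/4$ of this spectrum. By continuity, one remains within $\gamma/4$ of $(3-i)\gamma$. Thus $i\mathsf M$ has an eigenvalue with real part at least $3\gamma/4\ge c\lambda$, which proves the first statement of Theorem 3.

### 2. Failure of the Quantum–Classical Correspondence

We use the following consequence of the strong unstable manifold theorem [18]. If the linearization of a smooth vector field at an equilibrium $y_*$ has an eigenvalue with real part greater than $\gamma/2>0$, then there is a nonconstant solution with $|y(t)-y_*|\le C'e^{\gamma t/2}$ for $t\le0$. We apply it to Eq. (S21). Neither the solution nor $C'$ depends on $\nu$.

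Put $t_\nu=\gamma^{-1}\ln\nu\le C\lambda^{-1}\ln N$. Let $\Psi$ and $\Psi'$ be the product states prepared from $y_*$ and $y(-t_\nu)$. In each level, their spin directions differ by an angle $\vartheta_n=O(\nu^{-1/2})$. Hence

$$
|\langle\Psi|\Psi'\rangle|=\prod_n\cos^\nu(\vartheta_n/2)\ge p_0>0
$$

for all large $\nu$, with $p_0$ independent of $\nu$. The quantum evolution conserves this overlap.

At time $t_\nu$, the two classical predictions are $y_*$ and $y(0)\ne y_*$. Choose $\mathbf f_j$ of length $1/N$ along their difference in level $n_j$. Then $A'_{\rm cl}-A_{\rm cl}=d_0>0$, with $d_0$ independent of $\nu$. For the evolved states,

$$
d_0\langle\Psi|\Psi'\rangle=\langle(A-A_{\rm cl})\Psi|\Psi'\rangle-\langle\Psi|(A-A'_{\rm cl})\Psi'\rangle.
$$

The two errors at time $t_\nu$ therefore add to at least $d_0p_0$. One of the two initial states has $\varepsilon(t_\nu)\ge\varepsilon_0\equiv d_0p_0/2$, which completes the proof of Theorem 3. ∎
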